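\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[noadjust]{cite}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Cd}{\mathcal{C}^{\perp}}
\newcommand{\Tr}{\mathsf{Tr}}
\newcommand{\RS}{\mathrm{RS}}
\newcommand{\im}{\mathsf{im}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Evaluating Linear Functions of Reed-Solomon Coded Data\\ via Subspace Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
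\maketitle

\begin{abstract}
We determine the order of the bandwidth needed to evaluate an arbitrary linear function of Reed-Solomon coded data, answering a question of Shutty and Wootters. For a full-length code over a field of size $Q$ and fixed characteristic, with rate $1-\eps\geq 1/2$ and a fraction $\gamma<\eps$ of failed nodes, the optimal bandwidth is $\Theta(Q\min\{1/(\eps-\gamma),\log Q\})$ bits. Our scheme combines dilates of a subspace polynomial. It removes a logarithmic factor from the previous scheme and needs no large subfield. Our lower bound is exponentially larger per node than the previous one, and it holds for nonlinear, interactive, and randomized protocols. For linear schemes over large base fields, we also find the leading constant at all but a discrete set of rates.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The \emph{evaluation bandwidth} measures the cost of computing on erasure-coded data in a distributed storage system~\cite{SW}. A data vector of $k$ symbols from a finite field $\F$ of size $Q$ is encoded, and each node keeps one codeword symbol. A user wants a single value derived from the data, for instance its inner product with a query vector. Each available node sends a message computed from its own symbol, and the evaluation bandwidth is the total length of these messages. The repair of a failed node~\cite{Dimakis} is the special case in which the desired value is a lost codeword symbol.

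For a Reed-Solomon code~\cite{RS}, the obvious method is to download $k$ symbols and decode. This spends $k\log_2 Q$ bits on an answer that is only $\log_2 Q$ bits long.

Much better methods are known for repair. Guruswami and Wootters~\cite{GW} showed that a full-length code can be repaired from one trace per node. Dau and Milenkovic~\cite{DM} and Dau, Dinh, Kiah, Tran, and Milenkovic~\cite{DDKTM} replaced the trace by a \emph{subspace polynomial}. This freed the scheme from conditions on subfields and gave optimal linear repair of full-length codes of rate $1-\eps$ with $\log_2(1/\eps)$ bits per node, whenever $1/\eps$ is a power of the characteristic. Multiple erasures were studied in~\cite{DDKTM,MBW}, repair at the cut-set bound in~\cite{TYB,FQXF}, and faulty helpers in~\cite{KKLK}.

Arbitrary linear functions were first considered by Shutty and Wootters~\cite{SW}. Take a full-length code of rate $1-\eps$ in which a known fraction $\gamma<\eps$ of the nodes has failed. They evaluate every linear function with
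\[
O\Big(\frac{Q\log q}{\eps-\gamma}\Big)\ \text{bits, provided that $\F$ has a proper subfield of size}\ q\geq q_0=\Theta\Big(\frac{1}{\eps-\gamma}\Big).
\]
This bound is often quoted with $q$ treated as a constant. However, $q$ has to grow as $\eps-\gamma$ shrinks, so the factor $\log q$ is at least of order $\log(1/(\eps-\gamma))$. Their lower bound is about $Q\log_q(1/\eps)$, and they left open the correct dependence on $\eps$ and $\gamma$. Kiah \emph{et al.}~\cite{KKKLW} used subspace polynomials to do better for sums of few codeword symbols, but for sums of linearly many symbols their schemes save only a bounded number of bits per node. Blackwell and Wootters~\cite{BW} began the study of nonlinear functions and showed that a product of two data symbols costs about $2\log_2 Q$ bits or more.

In this work we settle the question of Shutty and Wootters. In every fixed characteristic and for every rate bounded away from zero, the optimal bandwidth is
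\begin{equation}
\label{eq:main}
\Theta\Big(Q\cdot\min\Big\{\frac{1}{\eps-\gamma},\ \log Q\Big\}\Big)\ \text{bits},
\end{equation}
whichever nodes have failed. The upper bound holds for all extension degrees, including prime ones, to which the scheme of~\cite{SW} does not apply when $\eps$ is small. To handle sparse evaluation sets as well, our scheme uses the main idea of~\cite{DDKTM}: a subspace polynomial has both a small image and a low degree. We take a linear combination of several dilates of one subspace polynomial, with coefficients that vary from node to node. The image stays small. One term of the resulting linearized polynomial carries the desired function, and every other term is either zero or a parity check.

We also prove matching lower bounds, which hold for almost every linear function on any high-rate maximum distance separable (MDS) code. The lower bound in \eqref{eq:main} allows nonlinear messages, interaction, randomness, and a constant error probability. Per node, a typical linear function is therefore exponentially more expensive than repair. For linear schemes over a large base field, our bounds agree in the leading constant: with $n$ available nodes, the optimum is $(1+o(1))\,k\lceil n/(n-k)\rceil$ base field elements, unless $n/(n-k)$ approaches an integer. Finally, we show that the savings do not extend to typical quadratic functions, for which the obvious method is asymptotically optimal.

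Section~\ref{sec:pre} sets up the model and the trace framework. The lower bounds are proved in Section~\ref{sec:lower}, and the new scheme is constructed in Section~\ref{sec:scheme}. We combine the two in Section~\ref{sec:optimal} and list the remaining questions in Section~\ref{sec:conclusion}.

\section{Preliminaries}
\label{sec:pre}

\subsection{Definitions and Notations}

We write $[n]=\{1,\ldots,n\}$. Throughout, $q$ is a prime power, $Q=q^\ell$, and $\F=\F_Q$. Elements of $\F$ are \emph{symbols}, elements of the base field $\Fq$ are \emph{subsymbols}, and $\Tr\colon\F\to\Fq$ is the trace. Subspaces of $\F$ and their dimensions are always taken over $\Fq$.

Let $\C\subseteq\F^n$ be an $[n,k]$ linear code with $k\geq1$ and redundancy $r=n-k\geq 1$. The code is MDS if any $k$ coordinates determine a codeword. In that case the dual $\Cd$ is MDS as well, so its projection onto any $r$ coordinates is a bijection onto $\F^r$~\cite{MS}. A \emph{linear function} on $\C$ is a map $\lambda(\bc)=\bp\cdot\bc$ with $\bp\in\F^n$. There are $Q^k$ such functions, and each of them determines $\bp$ up to an element of $\Cd$.

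\begin{definition}
For a set $A\subseteq\F$ of size $n$, the Reed-Solomon code $\RS(A,k)$ consists of the vectors $(f(\alpha))_{\alpha\in A}$ with $f\in\F[x]$ and $\deg f<k$. It has \emph{full length} if $A=\F$.
\end{definition}

This code is MDS. Its dual consists of the vectors $(\mu_\alpha g(\alpha))_{\alpha\in A}$ with $\deg g<r$, for certain nonzero multipliers $\mu_\alpha$ that depend on $A$~\cite{MS}. We call such a $g$ a \emph{check polynomial}.

As in~\cite{SW}, the failed nodes are known. We simply delete them, so that $n$ always counts the \emph{available} nodes. The setting of \eqref{eq:main} then corresponds to $k=(1-\eps)Q$, $n=(1-\gamma)Q$, and $r=(\eps-\gamma)Q$.

\begin{definition}
In a \emph{deterministic protocol}, the nodes write bits on a public board. The contents of the board determine who writes next, when to stop, and what to output. Each bit is an arbitrary function of the board and of the writer's symbol. A \emph{randomized protocol} is a probability distribution on deterministic ones, and it must give the right output with probability at least $2/3$ on each codeword. The \emph{bandwidth} is the largest number of bits ever written.
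\end{definition}

The schemes of~\cite{SW} are the deterministic protocols without interaction. A \emph{box} is a product $S=S_1\times\cdots\times S_n$ of nonempty subsets of $\F$. The inputs that produce a given transcript form a box. Hence a deterministic protocol of bandwidth $b$ partitions $\F^n$ into at most $2^b$ boxes, and its output is constant on each of them.

\subsection{Trace Evaluation Framework}

A \emph{linear scheme} for $\lambda$ is given by subspaces $V_1,\ldots,V_n$ of $\F$. Node $j$ sends $\Tr(vc_j)$ for all $v$ in a basis of $V_j$, and these subsymbols must determine $\lambda(\bc)$. The bandwidth is $\sum_j\dim V_j$ subsymbols. Every $\Fq$-linear message has this form. We use the following criterion from~\cite{SW}, which extends the one for repair in~\cite{GW}.

\begin{lemma}
\label{lem:framework}
The subspaces $V_1,\ldots,V_n$ give a linear scheme for $\lambda(\bc)=\bp\cdot\bc$ if and only if the coset $\beta\bp+\Cd$ meets $V_1\times\cdots\times V_n$ for every $\beta\in\F$.
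\end{lemma}
\begin{proof}
The downloaded subsymbols span the functionals $\bc\mapsto\Tr(\by\cdot\bc)$ with $\by\in\prod_jV_j$. They determine $\lambda(\bc)$ exactly when this span contains $\Tr(\beta\lambda(\bc))$ for all $\beta$. As $\C$ is $\F$-linear, $\Tr((\by-\beta\bp)\cdot\bc)$ vanishes on $\C$ exactly when $\by-\beta\bp\in\Cd$.
\end{proof}

\subsection{Properties of Subspace Polynomials}

The subspace polynomial of a subspace $W\subseteq\F$ is $L_W(X)=\prod_{\omega\in W}(X-\omega)$. It is a linearized polynomial~\cite[Ch.~3]{LN}, that is,
\[
L_W(X)=\sum_{i=0}^{\dim W}\theta_iX^{q^i},\qquad \theta_i\in\F,\quad\theta_{\dim W}=1 .
\]
It therefore acts on $\F$ as an $\Fq$-linear map with kernel $W$, and its image $\im(L_W)$ has dimension $\ell-\dim W$.

\section{Lower Bounds on the Evaluation Bandwidth}
\label{sec:lower}

Our bounds for linear functions rest on one observation. A vector in $\beta\bp+\Cd$ is specified by $\beta$, $\bp$, and $r$ further symbols. If every node sends few subsymbols, then a few such vectors satisfy a linear relation at each coordinate, and these relations can be solved for $\bp$. A function with a cheap scheme thus has a short description, and most functions do not.

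\subsection{Linear Schemes}

\begin{proposition}
\label{pro:count}
Let $\C$ be an $[n,k]$ MDS code over $\F$, let $s\in[\ell]$, and let $J\subseteq[n]$ have size $r$. Fix integers $b_1,\ldots,b_n\geq0$ with sum $b$, and put $b_J=\sum_{j\in J}b_j$. At most
\[
2^k\,Q^{(1+s/\ell)b_J+b/s}
\]
linear functions on $\C$ have a linear scheme with $\dim V_j=b_j$ for all $j$.
\end{proposition}
\begin{proof}
Fix $\Fq$-independent elements $\beta_1,\ldots,\beta_s\in\F$. Represent the function by the unique $\bp$ that vanishes on $J$. By Lemma~\ref{lem:framework}, there are vectors
\[
\by^{(i)}=\beta_i\bp+\bg^{(i)}\in V_1\times\cdots\times V_n,\qquad \bg^{(i)}\in\Cd,\quad i\in[s].
\]
We count the possibilities, first for the $\bg^{(i)}$ and then for $\bp$.

For $j\in J$, the symbols $g^{(i)}_j=y^{(i)}_j$, $i\in[s]$, lie in $V_j$. They are specified by a basis of $V_j$ and $sb_j$ coefficients in $\Fq$, which leaves at most $Q^{(1+s/\ell)b_j}$ possibilities. Since $\Cd$ is MDS, these choices determine all the $\bg^{(i)}$.

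Now let $j\notin J$. If $b_j\geq s$, then $p_j$ has at most $Q\leq Q^{b_j/s}$ values. If $b_j<s$, there is a nontrivial relation $\sum_{i=1}^{b_j+1}x_iy^{(i)}_j=0$ with $x_i\in\Fq$. As $\sum_ix_i\beta_i\neq0$, it yields
\begin{equation}
\label{eq:solve}
p_j=-\frac{\sum_ix_i\,g^{(i)}_j}{\sum_ix_i\beta_i}.
\end{equation}
Up to scaling, there are at most $2q^{b_j}\leq2Q^{b_j/s}$ such relations. Multiplying over all $j$ gives the bound.
\end{proof}

\begin{corollary}
\label{cr:linear}
The following statements hold for $[n,k]$ MDS codes over $\F_{q^\ell}$.
\begin{itemize}
\item[(a)] If $\kappa=\min\{n/r,\ell\}\geq16$, then for all but a fraction $Q^{-n/4}$ of the linear functions, every linear scheme uses more than $\kappa n/8$ subsymbols.
\item[(b)] Suppose that $\ell\to\infty$ and $k/n\to R\in(0,1)$, and let $h=\lceil1/(1-R)\rceil$. Then for all but a fraction $o(1)$ of the linear functions, every linear scheme uses at least $(1-o(1))hk$ subsymbols.
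\end{itemize}
\end{corollary}
\begin{proof}
At most $2^{b+n}$ tuples $(b_1,\ldots,b_n)$ have sum at most $b$. For each tuple, let $J$ index its $r$ smallest entries. If $b_J\leq b^*$ for all these tuples, then by Proposition~\ref{pro:count} and $2\leq Q^{1/\ell}$, the number of functions with bandwidth at most $b$ does not exceed
\begin{equation}
\label{eq:total}
Q^{(1+s/\ell)b^*+b/s+(b+2n)/\ell}.
\end{equation}

For (a), take $b=\kappa n/8$ and $s=\ell$. Then $b_J\leq rb/n\leq n/8$ and $b/\ell\leq n/8$. The exponent in \eqref{eq:total} is at most $n/4+n/8+n/4\leq k-n/4$, because $k\geq15n/16$.

For (b), note that $h\geq2$ and $(h-2)(1-R)<R$. Fix any $\delta>0$ so small that $(1-\delta)k>(h-2)r$ eventually, and take $b=(1-\delta)hk$. We claim that $b_J\leq(1-\delta)k$. Otherwise some entry in $J$ is at least $h-1$, and so are all $k$ entries outside $J$. The sum of the tuple would then exceed $(1-\delta)k+(h-1)k\geq b$, a contradiction. With $s=\lfloor\sqrt\ell\rfloor$, the exponent in \eqref{eq:total} is $(1-\delta+o(1))k$. Since $\delta$ can be arbitrarily small, (b) follows.
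\end{proof}

\subsection{Arbitrary Protocols}

\begin{theorem}
\label{thm:general}
Let $\C$ be an $[n,k]$ MDS code over any finite field $\F$ of size $Q$, and suppose that $\kappa=\min\{n/r,\log_2Q\}\geq256$. For all but a fraction $Q^{-n/4}$ of the linear functions on $\C$, every randomized protocol has bandwidth greater than $2^{-14}\kappa n$ bits.
\end{theorem}

In the proof, the subspace $V_j$ is replaced by the set of large Fourier coefficients of one side of a box. Two ingredients are borrowed. The first is Chang's lemma~\cite{Chang}, which was used to linearize multiparty protocols in~\cite{HLY}. The second is the use of the Cauchy-Schwarz inequality on two information sets, which comes from the leakage-resilience analysis in~\cite{BDIR}.

Fix a nontrivial additive character $\chi$ of $\F$. For a nonempty set $U\subseteq\F$, let
\[
\widehat U(\xi)=\frac1{|U|}\sum_{x\in U}\chi(\xi x),\qquad \Delta(U)=\log_2\frac{Q}{|U|}.
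\]
Then $|\widehat U(\xi)|\leq1$, and Parseval's identity gives $\sum_\xi|\widehat U(\xi)|^2=2^{\Delta(U)}$. A sequence $\xi_1,\ldots,\xi_s$ in $\F$ is \emph{dissociated} if $\sum_ix_i\xi_i\neq0$ for every nonzero $(x_i)\in\{0,\pm1\}^s$. We include a standard proof of Chang's lemma in order to fix the constant.

\begin{lemma}[Chang~\cite{Chang}]
\label{lem:chang}
If $\xi_1,\ldots,\xi_s$ is dissociated and $|\widehat U(\xi_i)|\geq1/2$ for all $i$, then $s\leq12\,\Delta(U)$.
\end{lemma}
\begin{proof}
Choose complex numbers $\omega_i$ of modulus one such that $\varphi_i(x)=\mathrm{Re}(\omega_i\chi(\xi_ix))$ has mean at least $1/2$ on $U$. Let $P=\prod_i(1+\varphi_i/4)$. When $P$ is expanded into characters, dissociativity shows that its mean on $\F$ is $1$. As $P>0$, its mean on $U$ is at most $2^{\Delta(U)}$. Jensen's inequality and the bound $\ln(1+t)\geq t-t^2$ for $|t|\leq1/4$ give
\[
\Delta(U)\ln2\ \geq\ \mathbb{E}_U\ln P\ \geq\ s\Big(\frac18-\frac1{16}\Big).
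\]
The claim follows because $16\ln2<12$.
\end{proof}

The next lemma plays the role of Lemma~\ref{lem:framework} for general protocols.

\begin{lemma}
\label{lem:box}
Let $\C$ be MDS with $n\geq2r$, and suppose that $\lambda(\bc)=\bp\cdot\bc$ has a randomized protocol of bandwidth $b$. Then there are a box $S=\prod_jS_j$ and a set $\Gamma\subseteq\F$ with the following properties, where $\Delta=\sum_j\Delta(S_j)$.
\begin{itemize}
\item[(a)] $\Delta\leq2(b+3)$.
\item[(b)] $|\Gamma|\geq Q/10$.
\item[(c)] For each $\beta\in\Gamma$, some $\by\in\beta\bp+\Cd$ satisfies $|\widehat{S_j}(y_j)|\geq1/2$ for all but at most $2r+r\Delta/n+4$ indices $j$.
\end{itemize}
\end{lemma}
\begin{proof}
By averaging, we may fix the randomness so that the output is right on at least $\frac23Q^k$ codewords. For a box $S$ of the resulting partition, let $N_S$ count the codewords in $S$ on which the output is right. Consider the three inequalities
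\begin{equation}
\label{eq:three}
5N_S\geq2^{-b}Q^k,\qquad 5N_S\geq|\C\cap S|,\qquad 5N_S\geq|S|\,Q^{-r}.
\end{equation}
Each right-hand side sums to at most $Q^k$ over the partition. So the boxes that violate at least one inequality contribute at most $\frac35Q^k<\frac23Q^k$ to $\sum_SN_S$. Hence some box $S$ satisfies all three, and we fix it.

For any set $K$ of $k$ indices, the MDS property gives $N_S\leq\prod_{j\in K}|S_j|$. By the first inequality in \eqref{eq:three}, $\sum_{j\in K}\Delta(S_j)\leq b+3$. Averaging over $K$ and using $n\leq2k$ proves (a).

Next, define
\[
\sigma(\beta)=\sum_{\bc\in\C\cap S}\chi(\beta\lambda(\bc)),\qquad\Gamma=\{\beta\in\F\colon|\sigma(\beta)|\geq N_S/2\}.
\]
If $\nu$ is the output on $S$, then $N_S=Q^{-1}\sum_\beta\chi(-\beta\nu)\sigma(\beta)$. The second inequality in \eqref{eq:three} gives $|\sigma(\beta)|\leq5N_S$. Therefore $N_S\leq N_S/2+5N_S|\Gamma|/Q$, which proves (b).

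For (c), we write the indicator function of $\C$ as $Q^{-r}\sum_{\bg\in\Cd}\chi(\bg\cdot\bc)$ and obtain
\[
\sigma(\beta)=|S|\,Q^{-r}\sum_{\by\in\beta\bp+\Cd}\ \prod_{j=1}^n\widehat{S_j}(y_j).
\]
For $\beta\in\Gamma$, the third inequality in \eqref{eq:three} now implies
\begin{equation}
\label{eq:large}
\sum_{\by\in\beta\bp+\Cd}\ \prod_{j=1}^n|\widehat{S_j}(y_j)|\geq\frac1{10}.
\end{equation}
Let $J$ consist of the $2r$ indices with the smallest values of $\Delta(S_j)$, and split it into two sets of size $r$. The coset projects bijectively onto the coordinates in either set. The Cauchy-Schwarz inequality and Parseval's identity thus give
\[
\sum_{\by\in\beta\bp+\Cd}\ \prod_{j\in J}|\widehat{S_j}(y_j)|\leq2^{\frac12\sum_{j\in J}\Delta(S_j)}\leq2^{r\Delta/n}.
\]
Comparing with \eqref{eq:large}, we find a vector $\by$ in the coset with $\prod_{j\notin J}|\widehat{S_j}(y_j)|\geq2^{-r\Delta/n}/10$. At most $r\Delta/n+4$ factors of this product are smaller than $1/2$.
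\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
We bound the number of vectors $\bp\in\F^n$ whose function has a protocol of bandwidth $b\leq2^{-14}\kappa n$. Let $S$, $\Gamma$, and $\Delta$ be given by Lemma~\ref{lem:box}. Since $n\geq\kappa r\geq256r$, we have $3\leq2^{-14}\kappa n$, and so $\Delta\leq2^{-12}\kappa n$. The number of exceptional indices in Lemma~\ref{lem:box}~(c) is then at most
\[
\frac n{128}+\frac n{2^{12}}+\frac n{64}\leq\frac n8 .
\]

Set $s=\lfloor\kappa/16\rfloor\geq\kappa/32$. Then $3^s\leq Q^{1/8}<Q/10$. We can therefore choose a dissociated sequence $\beta_1,\ldots,\beta_s$ in $\Gamma$ greedily, avoiding at each step the signed sums of the earlier terms. Let $\by^{(i)}=\beta_i\bp+\bg^{(i)}$, with $\bg^{(i)}\in\Cd$, be the vectors given by Lemma~\ref{lem:box}~(c).

At most $n/4$ indices $j$ are exceptional for more than $s/2$ of these vectors, and at most $n/4$ indices have $\Delta(S_j)>2^{-10}\kappa$. Take any of the remaining indices $j$, of which there are at least $n/2$. The number of $i$ with $|\widehat{S_j}(y^{(i)}_j)|\geq1/2$ is at least
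\[
s/2\geq\kappa/64>12\,\Delta(S_j).
\]
By Lemma~\ref{lem:chang}, there is a nonzero $(x_i)\in\{0,\pm1\}^s$ with $\sum_ix_iy^{(i)}_j=0$. As the $\beta_i$ are dissociated, $p_j$ is given by \eqref{eq:solve}.

We can now describe $\bp$. We list the $\beta_i$, the $\bg^{(i)}$, and one vector in $\{0,\pm1\}^s$ for each $j$, using the zero vector for the indices that were set aside. For those indices, at most $n/2$ in number, we also list $p_j$. Since $s(r+1)\leq2sr\leq n/8$, the number of descriptions is at most
\[
Q^{s(r+1)}\cdot3^{sn}\cdot Q^{n/2}\leq Q^{3n/4}.
\]
This is a fraction $Q^{-n/4}$ of all vectors $\bp$, and every linear function is represented by the same number of vectors.
\end{proof}

\subsection{Quadratic Functions}

Low-bandwidth schemes for polynomials of low degree were asked for in~\cite{KKKLW}; see also~\cite{BW}. For long codes, we show that most quadratic forms admit none. The proof combines a union bound with a rank estimate of the kind used in~\cite{BHL}.

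\begin{proposition}
\label{pro:quadratic}
Let $\C$ be an $[n,k]$ linear code over $\F$ that encodes data symbols $x_1,\ldots,x_k$, and let $u$ be a positive integer with $\binom u2\log_2Q\geq(Q+1)n$. For all but a fraction $2^{-n}$ of the forms $\sum_{i<j}a_{ij}x_ix_j$, every deterministic protocol has bandwidth at least $(k-u)\log_2Q-k$ bits.
\end{proposition}
\begin{proof}
A protocol of smaller bandwidth has a box $S$ such that the form is constant on $G=\C\cap S$ and $|G|>2^kQ^u$. Fix such a set $G$, viewed as a subset of $\F^k$, and fix a monomial order. Call a monomial \emph{standard} if, as a function on $G$, it is not a linear combination of smaller monomials. The standard monomials form a basis of the functions on $G$. They have degree less than $Q$ in each variable, and every divisor of a standard monomial is standard.

At most $2^kQ^u$ standard monomials involve $u$ or fewer variables, so one of them involves more. Consequently, the constant $1$ and at least $\binom u2$ of the products $x_ix_j$ are linearly independent on $G$. A random form is thus constant on $G$ with probability at most $Q^{-\binom u2}\leq2^{-(Q+1)n}$. There are at most $2^{Qn}$ boxes, and the union bound completes the proof.
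\end{proof}

For a Reed-Solomon code with $k=\Omega(Q)$, we may take $u=O(Q/\sqrt{\log Q})$. The bound is then $(1-o(1))k\log_2Q$ bits, the cost of downloading all the data.

\section{Evaluating a Linear Function via Subspace Polynomials}
\label{sec:scheme}

The scheme of~\cite{DDKTM} repairs $f(0)$ with the check polynomials $L_W(\beta x)/x$. Their degree is low because $L_W$ has no high terms. Their values at a node $\alpha\neq0$ lie in the small subspace $\im(L_W)/\alpha$. Our scheme for an arbitrary linear function uses several dilates of $L_W$ at once. For a polynomial $\Phi(Z,x)=\sum_{t<T}v_t(x)Z^t$ and any $z\in\F$, we have
\begin{equation}
\label{eq:key}
\sum_{t<T}v_t(\alpha)\,L_W(\beta z^t)=\sum_{i=0}^{\dim W}\theta_i\,\Phi\big(z^{q^i},\alpha\big)\,\beta^{q^i}.
\end{equation}
As $\beta$ varies, the left-hand side stays in a subspace of dimension at most $T(\ell-\dim W)$. We will choose $z$ and $\Phi$ so that the top term on the right-hand side is the desired function, while the other terms are checks. Following~\cite{SW}, we cut a polynomial into windows of consecutive coefficients. The terms that would then have too high a degree are cancelled by a new factor $H$.

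Let $d\geq1$, $s\geq0$, and $0\leq u\leq m$ be integers with $m+s<\ell$. Put
\[
a=dq^m,\qquad w=\ell-m-s,\qquad e=\max\{u,\ell-m-1\},\qquad T=\Big\lceil\frac na\Big\rceil+\sum_{j=1}^sq^j+u .
\]
We assume that the redundancy of $\RS(A,k)$ satisfies
\begin{equation}
\label{eq:cond}
r\ \geq\ \frac{q}{q-1}\,a+\frac{Ta}{q^{u+1}}+3dq^e .
\end{equation}

\medskip
\noindent\textbf{Construction I.} Let $\lambda$ be a linear function on $\RS(A,k)$.
\begin{itemize}
\item \textbf{Step 1.} Discard every $\alpha\in A$ such that $\alpha^{dq^j}=\alpha^d$ for some $j\in[e]$. At most $d\sum_{j=1}^eq^j\leq2dq^e$ points are lost. The set $A'$ of remaining points gives a code $\RS(A',k)$ of redundancy $r'\geq r-2dq^e>a$. Let $\mu_\alpha$ be its dual multipliers, and write $\lambda(f)=\sum_{\alpha\in A'}\mu_\alpha p_\alpha f(\alpha)$ with $p_\alpha\in\F$.
\item \textbf{Step 2.} Set
\[
H(Z,x)=\prod_{j=1}^s\big(Z^{q^j}-x^d\big)\prod_{j=1}^u\big(Z-x^{dq^{m-j}}\big).
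\]
Interpolate a polynomial $\psi$ of degree less than $n$ with $\psi(\alpha)=p_\alpha/H(\alpha^a,\alpha)$ for $\alpha\in A'$.
\item \textbf{Step 3.} Write $\psi(x)=\sum_{0\leq t<\lceil n/a\rceil}\psi_t(x)x^{at}$ with $\deg\psi_t<a$, and set
\[
\Phi(Z,x)=H(Z,x)\sum_t\psi_t(x)Z^t=\sum_tv_t(x)Z^t .
\]
\item \textbf{Step 4.} Take any subspace $W\subseteq\F$ of dimension $m+s$. For $\alpha\in A'$, let $z_\alpha$ be the unique element of $\F$ with $z_\alpha^{q^s}=\alpha^d$. For $\beta\in\F$, define
\[
y_\beta(\alpha)=\sum_tv_t(\alpha)\,L_W(\beta z_\alpha^t).
\]
\end{itemize}

The next lemma shows that Step~2 is well defined and collects the properties that we need.

\begin{lemma}
\label{lem:construction}
In Construction~I, the following statements hold for all $\alpha\in A'$ and $\beta\in\F$.
\begin{itemize}
\item[(a)] $H(\alpha^a,\alpha)\neq0$.
\item[(b)] $\deg_Z\Phi<T$ and $\deg_x\Phi<\frac q{q-1}a+ds$.
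\item[(c)] $\Phi(z_\alpha^{q^i},\alpha)$ equals $0$ if $0\leq i<s$ or $m+s-u\leq i<m+s$, and it equals $p_\alpha$ if $i=m+s$.
\item[(d)] $y_\beta(\alpha)=\beta^{q^{m+s}}p_\alpha+g_\beta(\alpha)$, where $g_\beta$ is a polynomial of degree less than $r'$ that does not depend on $\alpha$.
\item[(e)] $y_\beta(\alpha)$ lies in $V_\alpha=\sum_{t<T}v_t(\alpha)\,\im(L_W)$, and $\dim V_\alpha\leq wT$.
\end{itemize}
\end{lemma}
\begin{proof}
For (a), put $\zeta=\alpha^d$, so that $\alpha^a=\zeta^{q^m}$. If the $j$-th factor of the first product vanishes, then $\zeta^{q^{m+j}}=\zeta$. Raising to the power $q^{\ell-m-j}$ gives $\zeta=\zeta^{q^{\ell-m-j}}$, where $1\leq\ell-m-j\leq e$. If the $j$-th factor of the second product vanishes, then $\zeta^{q^m}=\zeta^{q^{m-j}}$, and so $\zeta^{q^j}=\zeta$ with $1\leq j\leq e$. In both cases, $\alpha$ was discarded in Step~1.

Part (b) follows from Step~3, because $\deg_ZH=\sum_{j=1}^sq^j+u$ and
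\[
\deg_xH=ds+\sum_{j=1}^udq^{m-j}<ds+\frac a{q-1}.
\]

For (c), first let $0\leq i<s$. Then $(z_\alpha^{q^i})^{q^{s-i}}=\alpha^d$, so the factor with $j=s-i$ in the first product of $H$ vanishes. For $i\geq s$, we have
\begin{equation}
\label{eq:conj}
z_\alpha^{q^i}=\alpha^{dq^{i-s}}.
\end{equation}
If $m+s-u\leq i<m+s$, then the factor with $j=m+s-i$ in the second product vanishes. If $i=m+s$, we obtain $\Phi(\alpha^a,\alpha)=H(\alpha^a,\alpha)\psi(\alpha)=p_\alpha$.

For (d), substitute (c) and \eqref{eq:conj} into \eqref{eq:key}, and recall that $\theta_{m+s}=1$. This gives the stated identity with
\[
g_\beta(x)=\sum_{i=0}^{m-u-1}\theta_{s+i}\,\beta^{q^{s+i}}\,\Phi\big(x^{dq^i},x\big).
\]
In this sum, $dq^i\leq a/q^{u+1}$. Moreover, $s\leq\ell-m-1\leq e\leq q^e$. By (b) and \eqref{eq:cond},
\[
\deg g_\beta<\frac{Ta}{q^{u+1}}+\frac q{q-1}a+dq^e\leq r-2dq^e\leq r'.
\]

Finally, (e) holds because $\Phi$ has at most $T$ terms in $Z$ and $\im(L_W)$ has dimension $w$.
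\end{proof}

\begin{theorem}
\label{thm:scheme}
If \eqref{eq:cond} holds, then every linear function on $\RS(A,k)$ has a linear scheme in which each node sends at most $wT$ subsymbols. When $s=u=0$, this improves to $w(T-1)$.
\end{theorem}
\begin{proof}
Node $\alpha\in A'$ uses the subspace $\mu_\alpha V_\alpha$, and the discarded nodes send nothing. By Lemma~\ref{lem:construction}~(d), $g_\beta$ is a check polynomial of $\RS(A',k)$. Therefore
\[
\Tr\big(\beta^{q^{m+s}}\lambda(f)\big)=\sum_{\alpha\in A'}\Tr\big(\mu_\alpha y_\beta(\alpha)f(\alpha)\big).
\]
By Lemma~\ref{lem:construction}~(e), the user can compute the right-hand side for every $\beta$. As $\beta^{q^{m+s}}$ ranges over all of $\F$, these traces determine $\lambda(f)$.

If $s=u=0$, then $v_0=\psi_0$ has degree less than $a<r'$. The term $v_0(x)L_W(\beta)$ is then a check polynomial, and it can be dropped from $y_\beta$.
\end{proof}

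\begin{remark}
The two ways of removing unwanted terms from \eqref{eq:key} have different prices. The subspace polynomial lacks the $w-1$ highest powers $\beta^{q^i}$ with $i<\ell$, and it \emph{multiplies} the bandwidth by $w$. The factor $H$ cancels $s+u$ further powers and only \emph{adds} $\deg_ZH$ to $T$. This additive cost is what allows a small base field without the loss of a logarithmic factor. When $H=1$ and $w=1$, Construction~I is a variant of the scheme in~\cite{SW}.
\end{remark}

\begin{example}
\label{ex:binary}
Consider a full-length code with $q=2$. Let $s\geq2$ and $\ell\geq4s+2$, and choose $d=1$, $m=\ell-s-1$, and $u=2s$. Then
\[
w=1,\qquad e=2s,\qquad a=Q/2^{s+1}\geq2^{3s+1},\qquad T=2^{s+2}+2s-2\leq5\cdot2^s.
\]
The right-hand side of \eqref{eq:cond} is at most $2a+\frac52\cdot2^{-s}a+\frac32\cdot2^{-s}a$. So the code of rate $1-\eps$ with $\eps=2^{-s}(1+2^{1-s})$ needs at most $T$ bits per node, even when $\ell$ is prime. As $s$ grows, $T=(4+o(1))/\eps$. For large $\ell$, this is within a factor $4+o(1)$ of the lower bound in Corollary~\ref{cr:linear}~(b).
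\end{example}

We now give two general choices of the parameters. The first applies to every Reed-Solomon code.

\begin{corollary}
\label{cr:all}
For every $A\subseteq\F_{q^\ell}$ and every $k<n$, each linear function on $\RS(A,k)$ has a linear scheme in which each node sends at most
\[
\frac{40\,n}{r}\Big(2+\log_q\frac Qn\Big)\ \text{subsymbols}.
\]
\end{corollary}
\begin{proof}
If $r\leq4$, the nodes can send their entire symbols, since $\ell\leq n+\log_q(Q/n)$. Suppose that $r\geq5$. Let $a=dq^m$ be the largest integer of this form with $1\leq d\leq q-1$ and $a\leq r/5$. Consecutive integers of this form differ by a factor of at most two, so $a>r/10$. Define $s\geq0$ by $q^s<n/a\leq q^{s+1}$, and set $u=s$.

From $q^{m+s}<n\leq Q$ we get $m+s<\ell$, and hence $w\geq1$ and $e=w+s-1$. From $n\leq aq^{s+1}<q^{m+s+2}$ we get $w<2+\log_q(Q/n)$. Since $\sum_{j=1}^sq^j\leq2q^s-2$ and $s\leq q^s-1$, we have $T\leq\lceil n/a\rceil+3q^s-3$. It follows that
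\[
T<\frac{4n}a<\frac{40n}r\qquad\text{and}\qquad T\leq\frac52\,q^{s+1}.
\]
It thus suffices to find a scheme with at most $wT$ subsymbols per node.

If $m\geq e+3$, then $u\leq m$, and the right-hand side of \eqref{eq:cond} is at most $2a+\frac52a+\frac38a<r$. Theorem~\ref{thm:scheme} then provides the scheme. Otherwise $m\leq w+s+1$. As $T\geq5+3s$, we obtain
\[
\ell=m+s+w\leq2w+2s+1\leq w(2s+3)\leq wT,
\]
and the nodes can again send their entire symbols.
\end{proof}

The second choice is for large base fields.

\begin{corollary}
\label{cr:large}
Fix $\rho>0$, and consider codes $\RS(A,k)$ with $k\geq\rho Q$, $\ell\geq2$, $q\to\infty$, and $k/n\to R\in(0,1)$. Suppose that $1/(1-R)$ is not an integer, and let $h=\lceil1/(1-R)\rceil$. Then every linear function has a linear scheme of bandwidth at most $(1+o(1))hk$ subsymbols.
\end{corollary}
\begin{proof}
Fix any $\eta>0$ with $h(1-R)>1+\eta$, that is, with $hR<h-1-\eta$. Take $m=\ell-1$ and $s=u=0$, so that $w=1$ and $e=0$. Let $a$ be the least multiple of $q^{\ell-1}$ with $a\geq k/(h-1-\eta)$. Since $q^{\ell-1}=o(k)$, we have $a=(1+o(1))k/(h-1-\eta)$, and eventually $ha\leq n$.

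Apply Theorem~\ref{thm:scheme} to the code punctured to any $ha$ nodes. Its redundancy is $ha-k\geq(1+\eta)a$, and $T=h$. The right-hand side of \eqref{eq:cond} is $(1+o(1))a$, so the condition holds eventually. The bandwidth is at most
\[
ha(h-1)=(1+o(1))\,\frac{h-1}{h-1-\eta}\,hk,
\]
and $\eta$ can be arbitrarily small.
\end{proof}

\section{The Optimal Evaluation Bandwidth}
\label{sec:optimal}

Let $b_{\rm lin}(\C)$ be the least number of subsymbols with which every linear function on $\C$ can be evaluated by a linear scheme over $\Fq$. Let $b_{\rm all}(\C)$ be the least number of bits with which every linear function can be evaluated by a randomized protocol.

\begin{theorem}
\label{thm:main}
Fix $\rho\in(0,1)$. Let $\C=\RS(A,k)$ be any Reed-Solomon code over $\F_Q$, $Q=q^\ell$, with $\rho Q\leq k<n$.
\begin{itemize}
\item[(a)] $b_{\rm lin}(\C)=\Theta(n\min\{n/r,\ell\})$, with constants that depend only on $\rho$.
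\item[(b)] $b_{\rm all}(\C)=\Theta(n\min\{n/r,\log_2Q\})$, with constants that depend only on $\rho$ and the characteristic. The upper bound is attained by a linear scheme over the prime field.
\item[(c)] If $q,\ell\to\infty$ and $k/n\to R\in(0,1)$, where $1/(1-R)$ is not an integer, then $b_{\rm lin}(\C)=(1+o(1))\,k\lceil n/r\rceil$.
\end{itemize}
\end{theorem}
\begin{proof}
We have $\log_q(Q/n)\leq\log_2(1/\rho)$. The upper bound in (a) therefore follows from Corollary~\ref{cr:all} and the obvious bound $k\ell$. Taking $\Fq$ to be the prime field, and spending $\lceil\log_2q\rceil$ bits per subsymbol, gives the upper bound in (b).

When the minimum in (a) or (b) is at least $256$, the corresponding lower bound is Corollary~\ref{cr:linear}~(a) or Theorem~\ref{thm:general}. In the other cases it suffices to show that the bandwidth is at least $k\geq\rho n$. Let $\lambda(f)$ be the coefficient of $x^{k-1}$ in $f$. For a uniformly random $f$, this coefficient is uniform and independent of any $k-1$ codeword symbols. Indeed, one can add to $f$ any multiple of the monic polynomial of degree $k-1$ that vanishes at those points. Now a protocol with fewer than $k$ bits hears from at most $k-1$ nodes in each transcript, so its output is right with probability at most $1/Q<2/3$. The same argument applies to a linear scheme with fewer than $k$ subsymbols.

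Part (c) follows from Corollary~\ref{cr:linear}~(b) and Corollary~\ref{cr:large}, since eventually $\lceil n/r\rceil=\lceil1/(1-R)\rceil$.
\end{proof}

Substituting $n=(1-\gamma)Q$ and $r=(\eps-\gamma)Q$ into part (b) gives \eqref{eq:main}. In particular, in fixed characteristic, the obvious method can be beaten by an unbounded factor for all linear functions if and only if $(\eps-\gamma)\log Q\to\infty$.

\section{Conclusions}
\label{sec:conclusion}

We showed that evaluating an arbitrary linear function on a long Reed-Solomon code in fixed characteristic costs $\Theta(\min\{n/r,\log Q\})$ bits per node. A linear scheme built from subspace polynomials attains this order, and no nonlinear, interactive, or randomized protocol improves on it. We did not optimize the constants, which are too large to be useful for short codes. The leading constant remains unknown over small base fields. When the characteristic grows, our bounds for arbitrary protocols differ by up to its logarithm, although those for linear schemes still match. Our lower bounds also rely on counting, and it would be interesting to exhibit an explicit linear function that attains them.

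\end{document}
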